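\documentclass{amsart}

\usepackage{amssymb, mathtools, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gbar}{\overline{\fg}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\sgn}{sgn}

\title{A short computation of the cohomology of $p$-adic Chevalley groups}
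\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dotto and Le Hung determined the mod~$p$ cohomology ring of $G(\cO_K)$ and of its Iwahori subgroups, for $G$ split reductive, $K/\bQ_p$ unramified, and $p>h+1$.
We give a short proof of their theorem under the same hypotheses.
Their central step goes through Frobenius kernels and the Hodge cohomology and Chow ring of the flag variety.
We replace it by a calculation with cochains of top degree, based on Weyl's denominator formula.
The proof treats all split reductive groups at once, with no case analysis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}
Fix an unramified extension~$K$ of~$\bQ_p$ of degree~$f$, and write~$\cO$ for its valuation ring and~$k$ for its residue field.
Fix also a split connected reductive $\cO$-group~$G$.
Lazard~\cite{Lazard} showed that the continuous mod~$p$ cohomology of a deep principal congruence subgroup of~$G(\cO)$ is an exterior algebra on classes of degree one.
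The group~$G(\cO)$ itself was handled only recently, by Dotto and Le Hung~\cite{DLH}.
This note gives a simpler proof of their result.

The statement involves the root system~$\Phi$ of~$G$, and the largest Coxeter number~$h$ of an irreducible component of~$\Phi$.
Let $\Lambda_k(\Phi)$ be the exterior $k$-algebra with one generator of degree $2m+1$ for each exponent~$m$ of each component, counted with multiplicity.
Let~$Z$ be the maximal central torus of~$G$, and put $Z_1 := \ker(Z(\cO) \to Z(k))$.

\begin{thm}[Dotto--Le Hung]\label{main intro}
Suppose that $p>h+1$, and let~$I$ be an Iwahori subgroup of~$G(\cO)$.
Then restriction from~$G(\cO)$ to~$I$ is an isomorphism on cohomology with coefficients in~$k$, and there is an isomorphism of graded $k$-algebras
\[
H^*(I,k) \cong H^*(Z_1,k) \otimes_k \Lambda_k(\Phi)^{\otimes f}.
\]
\end{thm}

Here is an outline of the proof.
As in~\cite{DLH}, Lazard's theory reduces the theorem to computing the weight zero cohomology of the nilpotent Lie algebra $\gbar = \fn \ltimes (\fg/\fn)$.
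This Lie algebra is a central extension of $\fq = \fn \ltimes (\fg/\fb)$ by the Cartan subalgebra~$\ft$.
The class of the extension defines a ring homomorphism
\begin{equation}\label{characteristic map}
\Sym \ft^\vee \to H^*(\fq,k)^T,
\end{equation}
and the main difficulty is to show that it identifies the target with the coinvariant algebra of the Weyl group~$W$.
Once this is known, a Koszul complex finishes the computation.

In~\cite[Section~4]{DLH}, the target of~\eqref{characteristic map} is compared successively with the cohomology of a Frobenius kernel, the cohomology of the Borel subgroup~$B$, the Hodge cohomology of~$G/B$, and the Chow ring of~$G/B$, to which Demazure's presentation is then applied.
We show that it is enough to compute~\eqref{characteristic map} in the top degree.
There it is the functional
\[
F \mapsto \sum_{w \in W} \sgn(w) F(w\rho^\vee),
\]
which is nonzero modulo~$p$ because $p>h$.
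Duality in the coinvariant algebra then forces the image of~\eqref{characteristic map} to have dimension at least~$|W|$.
By Kostant's theorem the target has dimension at most~$|W|$, and the identification follows.

Two other steps also become shorter.
The passage from $T(k)$-invariants to weight zero, checked in~\cite{DLH} for each Dynkin type by extending an argument of Andersen and Jantzen~\cite[Section~2.2]{AJ}, follows from a single inequality (Lemma~\ref{weights}).
The Lie algebra~$\gbar$ is read off from leading terms of matrices, without commutator relations for root groups (Proposition~\ref{graded}).
All of these arguments apply directly to a reductive group, so no reduction to the almost simple, simply connected case is needed.

\begin{rk}
We keep the outer frame of~\cite{DLH}: the spectral sequence, the description of~$\gbar$ as a semidirect product, the count by Kostant's theorem, the two Koszul resolutions, and the lower bound coming from characteristic zero.
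No result of~\cite{DLH} is assumed.
Beyond textbook facts on reductive groups and Lie algebra cohomology, the results we quote are stated in Section~\ref{background}.
Each of them is either classical or an input to~\cite{DLH} as well.
\end{rk}

\begin{rk}
The device of conjugating a pro-$p$ Iwahori subgroup into a congruence subgroup over a ramified extension is taken from Lahiri and Sorensen~\cite[Section~3]{LS}, and has antecedents in~\cite[III.3.2.7]{Lazard} and~\cite[Section~12]{Totaro}.
The graded Lie algebra was computed independently of~\cite{DLH} in~\cite{Ariaz}.
Perdue~\cite{Perdue} has since obtained it conceptually, and in much greater generality, from the Moy--Prasad isomorphism.
\end{rk}

\begin{rk}
Our treatment of~\eqref{characteristic map} is modelled on Chern--Weil theory for the complex flag manifold.
The cochains~\eqref{curvature} have the same shape as the curvature forms studied by Postnikov, Shapiro and Shapiro~\cite{PSS}.
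In characteristic zero, integration over the flag manifold by antisymmetrization goes back to Borel and Hirzebruch~\cite{BH}, and the description of the coinvariant algebra through derivatives of the product of the roots is in Steinberg~\cite{Steinberg}.
The Koszul argument in Proposition~\ref{weight zero} is of the kind introduced by Cartan~\cite{Cartan} for homogeneous spaces.
\end{rk}

\section{Background.}\label{background}
If~$\Phi$ is empty then $I = G(\cO) = Z(k) \times Z_1$, and Theorem~\ref{main intro} is clear.
From now on~$\Phi$ is nonempty and $p>h+1$; in particular~$p$ is odd.
Unadorned tensor products are over~$k$, and the dimension of a graded vector space means its total dimension.

\subsection{Reductive groups.}
Regard~$G$ as the base change of a split group over~$\bZ$, with a split maximal torus~$T$ of rank~$r$ and a Borel subgroup $B = TU$.
Let~$\Phi^+$ be the set of roots of~$B$, and put $N := |\Phi^+|$.
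Let~$\rho$ and~$\rho^\vee$ be the half-sums of the positive roots and coroots.
The height $\height(\alpha) = \langle \alpha, \rho^\vee \rangle$ of a positive root lies between~$1$ and~$h-1$.

Write $\fg = \fn^- \oplus \ft \oplus \fn$ for the Lie algebra of~$G$ over~$k$, and $\fb = \ft \oplus \fn$.
Choose root homomorphisms~$u_\alpha$ over~$\bZ$ such that the vectors $X_\alpha := du_\alpha(1)$ satisfy $[X_\alpha, X_{-\alpha}] = H_\alpha := d\alpha^\vee(1)$ for $\alpha \in \Phi^+$.

The Iwahori subgroups of~$G(\cO)$ are conjugate, so we may take~$I$ to be the preimage of~$B(k)$.
Its index in~$G(\cO)$ is prime to~$p$.
We have $I = T(k) \ltimes I_1$, where~$I_1$ is the preimage of~$U(k)$ and~$T(k)$ is embedded by Teichm\"uller lifts.

Let $m_1, \ldots, m_r$ be the list consisting of the exponents of~$\Phi$ and of one zero for each factor~$\mathbb{G}_m$ of~$Z$.
Thus the $m_i+1$ are the degrees of the basic invariants of the Weyl group~$W$ on $X^*(T) \otimes_\bZ \bQ$.
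Recall that
\[
m_i + 1 \leq h, \qquad \prod_i (m_i+1) = |W|, \qquad \sum_i m_i = N.
\]
Let $\Lambda := \wedge(y_1, \ldots, y_r)$ be the exterior $k$-algebra with $\deg y_i = 2m_i+1$.
The group~$Z_1$ is a product of copies of $1+p\cO \cong \bZ_p^f$, whose cohomology is exterior on~$f$ classes of degree one.
Therefore
\begin{equation}\label{target}
H^*(Z_1,k) \otimes \Lambda_k(\Phi)^{\otimes f} \cong \Lambda^{\otimes f}.
\end{equation}

\subsection{The coinvariant algebra.}\label{coinvariants}
Let $S = \bigoplus_n S_n := \Sym \ft^\vee$.
Since $p>h$, the order of~$W$ is prime to~$p$.
By Chevalley's theorem~\cite[V.5.5]{Bourbaki}, $S^W$ is then a graded polynomial ring.
It has the same Hilbert series as in characteristic zero, because averaging over~$W$ is defined over~$\bZ_{(p)}$.
So $S^W = k[F_1, \ldots, F_r]$ with $F_i \in S_{m_i+1}$.

As~$S$ is finite over~$S^W$, the~$F_i$ form a regular sequence in~$S$.
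If~$J$ is the ideal they generate, then $S/J$ is a graded complete intersection of $k$-dimension~$|W|$ and top degree~$N$.
Complete intersections are Gorenstein~\cite[Chapter~21]{Eisenbud}, which here means that
\begin{equation}\label{duality}
\parbox{0.82\textwidth}{$J_N$ has codimension one in~$S_N$, and every homogeneous element of $S \setminus J$ has a multiple in $S_N \setminus J_N$.}
\end{equation}

\subsection{Lie algebra cohomology.}
By a cdga we mean a graded-commutative differential graded $k$-algebra.
The cohomology of a finite-dimensional $k$-Lie algebra~$\fh$ is that of the cdga $C^*(\fh) := \wedge \fh^\vee$, in which $d\lambda(x,y) = -\lambda([x,y])$ for $\lambda \in \fh^\vee$.
When the algebraic torus~$T$ acts, a superscript~$T$ denotes the part of weight zero.
We will use Kostant's theorem in characteristic~$p$~\cite[Theorem~2.5]{FP}: for $p>h$ there is an isomorphism of $T$-modules
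\begin{equation}\label{Kostant}
H^*(\fn,k) \cong \bigoplus_{w \in W} k(w\rho-\rho).
\end{equation}
(The K\"unneth formula extends this from irreducible root systems to all~$\Phi$.)

\subsection{Group cohomology.}\label{group cohomology}
A $p$-valuation on a group~$\Gamma$ is a function $\omega : \Gamma \to (\frac{1}{p-1}, \infty]$, infinite exactly at the identity, such that
\begin{gather*}
\omega(xy^{-1}) \geq \min\{\omega(x), \omega(y)\}, \qquad \omega(xyx^{-1}y^{-1}) \geq \omega(x)+\omega(y),\\
\omega(x^p) = \omega(x)+1.
\end{gather*}
The associated graded group $\gr \Gamma$ is a Lie algebra over~$\bF_p[\epsilon]$, where the bracket comes from commutators and~$\epsilon$ from $p$-th powers.

Suppose that~$\Gamma$ is pro-$p$, that~$\omega$ defines its topology and has finite values in $h^{-1}\bZ$, and that $\fh := \gr \Gamma/\epsilon \gr \Gamma$ is finite-dimensional.
By~\cite[Theorem~5.5]{Sorensen}, filtering cochains by means of~$\omega$ gives a convergent multiplicative spectral sequence
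\begin{equation}\label{spectral sequence}
E_1 = H^*(\fh \otimes_{\bF_p} k, k) \Rightarrow H^*(\Gamma,k).
\end{equation}
Thus~$E_\infty$ is the graded algebra of a finite multiplicative filtration on $H^*(\Gamma,k)$.
Automorphisms of $(\Gamma,\omega)$ preserve the filtration on cochains, so they act on~\eqref{spectral sequence}.

This spectral sequence bounds cohomology from above. The next lemma bounds it from below.

\begin{lemma}\label{lower bound}
We have $\dim_k H^*(G(\cO),k) \geq 2^{rf}$.
\end{lemma}
\begin{proof}
Put $\Gamma := G(\cO)$.
The $\bZ_p$-module $H^i(\Gamma,\bZ_p)$ is finitely generated, and its reduction mod~$p$ embeds in $H^i(\Gamma,\bF_p)$.
So $\dim_k H^*(\Gamma,k) \geq \dim_{\bQ_p} H^*(\Gamma,\bQ_p)$.
Lazard's comparison theorem~\cite[V.2.4.10]{Lazard} identifies $H^*(\Gamma,\bQ_p)$ with $H^*(\Lie \Gamma,\bQ_p)^\Gamma$, and~$\Gamma$ acts trivially on this Lie algebra cohomology because~$G$ is connected~\cite[Section~3]{CW}.
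Finally, $\Lie \Gamma$ is a reductive $\bQ_p$-Lie algebra of absolute rank~$rf$, so its cohomology is exterior on~$rf$ generators~\cite{CE, Koszul}.
\end{proof}

\subsection{Koszul complexes.}
Given cocycles $c_1, \ldots, c_n$ of positive even degrees in a cdga~$D$, we can adjoin exterior variables~$x_i$ with $dx_i = c_i$, and obtain a cdga $D \otimes \wedge(x_1, \ldots, x_n)$.
If~$D$ is a polynomial ring with zero differential and the~$c_i$ form a regular sequence, this is a Koszul complex, with cohomology $D/(c_1, \ldots, c_n)$.

\begin{lemma}\label{adjoin}
Let $\psi : D \to D'$ be a quasi-isomorphism of cdgas.
Then
\[
\psi \otimes 1 : D \otimes \wedge(x_1, \ldots, x_n) \to D' \otimes \wedge(x_1, \ldots, x_n)
\]
is also one, where $dx_i = c_i$ in the source and $dx_i = \psi(c_i)$ in the target.
\end{lemma}
\begin{proof}
By induction we may take $n=1$.
The complex $D \otimes \wedge(x_1)$ contains~$D$, with quotient a shift of~$D$, and likewise for~$D'$.
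Now apply the five lemma.
\end{proof}

\section{Graded Lie algebras.}
Let $\gbar := \fn \ltimes (\fg/\fn)$, where $\fg/\fn$ is an abelian ideal on which~$\fn$ acts by the adjoint action.
The torus~$T$ acts on~$\gbar$, with the same weights as on~$\fg$.

\begin{pp}\label{graded}
The group~$I_1$ has a $T(k)$-invariant $p$-valuation, defining its topology and with finite values in $h^{-1}\bZ$, for which there is a $T(k)$-equivariant isomorphism of $\bF_p$-Lie algebras $\gr I_1/\epsilon \gr I_1 \cong \gbar$.
\end{pp}
\begin{proof}
Choose a closed embedding $G \subset \GL_s$ over~$\cO$.
Let $\pi^h = p$, and put $\Gamma := 1+\pi \Mat_s(\cO[\pi])$.
Write an element $g \neq 1$ of~$\Gamma$ as $1+\pi^n a$, where~$a$ has nonzero reduction $\bar a \in \Mat_s(k)$.
Set $\omega(g) := n/h$, and call $\bar a v^n \in \Mat_s(k)[v]$ the symbol of~$g$.
If $g' = 1+\pi^m b$, then
\begin{align*}
gg'g^{-1}g'^{-1} &\equiv 1+\pi^{n+m}[a,b] \pmod{\pi^{n+m+1}},\\
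g^p &\equiv 1+\pi^{n+h}a \pmod{\pi^{n+h+1}},
\end{align*}
the second congruence because $np>n+h$.
Since also $1/h>1/(p-1)$, the function~$\omega$ is a $p$-valuation.
Symbols identify $\gr \Gamma$ with the Lie algebra $v\Mat_s(k)[v]$, on which~$\epsilon$ acts as~$v^h$.

Let~$\theta$ be the automorphism of $G(K(\pi))$ induced by the point $\rho^\vee(\pi)$ of the adjoint torus.
It fixes~$T$ pointwise and sends $u_\alpha(x)$ to $u_\alpha(\pi^{\height(\alpha)}x)$.
Let $\chi_1, \ldots, \chi_r$ be a basis of~$X_*(T)$.
By the Iwahori factorization, $I_1$ consists of the products
\begin{equation}\label{factorization}
\prod_{\alpha<0} u_\alpha(x_\alpha) \prod_{j=1}^r \chi_j(1+x_j) \prod_{\alpha>0} u_\alpha(x_\alpha),
\end{equation}
with $x_\alpha \in \cO$ for $\alpha>0$ and all other coordinates in~$p\cO$.
For $c \in \cO^\times$, the automorphism~$\theta$ takes a factor $u_\alpha(p^ic)$, resp.\ $\chi_j(1+p^ic)$, to an element of~$\Gamma$ with symbol
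\begin{equation}\label{symbols}
\bar c\, X_\alpha v^{\height(\alpha)+hi}, \qquad \text{resp.} \qquad \bar c\, d\chi_j(1) v^{hi}.
\end{equation}
(The exponents are positive because $|\height(\alpha)|<h$.)
So~$\theta$ embeds the compact group~$I_1$ continuously in~$\Gamma$, and $\omega \circ \theta$ is a $p$-valuation defining the topology of~$I_1$.
Conjugation by~$T(k)$ commutes with~$\theta$, preserves~$\omega$, and acts on symbols by the adjoint action.

The~$X_\alpha$ and the $d\chi_j(1)$ form a $k$-basis of $\fg \subset \Mat_s(k)$, so the symbols of the factors in~\eqref{factorization} cannot cancel.
Hence the symbol of the product is the sum of those of least degree, and $\gr I_1$ is the span of the elements~\eqref{symbols}.
This span is the image of $\fn + \epsilon\fg[\epsilon]$ under the injective Lie algebra homomorphism
\[
\fg[\epsilon] \to \fg[v^{\pm 1}], \qquad X_\alpha \epsilon^i \mapsto X_\alpha v^{\height(\alpha)+hi}, \qquad H\epsilon^i \mapsto Hv^{hi} \quad (H \in \ft).
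\]
So $\gr I_1 \cong \fn + \epsilon\fg[\epsilon]$, and reducing modulo~$\epsilon$ gives $\fn \ltimes (\epsilon\fg/\epsilon\fn) \cong \gbar$.
\end{proof}

\section{Iwahori cohomology.}
The order of~$T(k)$ is prime to~$p$.
We may therefore take $T(k)$-invariants in~\eqref{spectral sequence} for the group~$I_1$, and Proposition~\ref{graded} gives a multiplicative spectral sequence
\begin{equation}\label{Iwahori spectral sequence}
E_1 = H^*(\gbar \otimes_{\bF_p} k, k)^{T(k)} \Rightarrow H^*(I,k).
\end{equation}
Our first task is to express~$E_1$ in terms of the cdga $C := C^*(\gbar)^T$.
Every weight of $C^*(\gbar)$ is a sum of distinct roots, so it lies in the convex set
\[
P := \Bigl\{ \sum_{\alpha>0} t_\alpha \alpha : -1 \leq t_\alpha \leq 1 \Bigr\} \subset X^*(T) \otimes_\bZ \bR.
\]

\begin{lemma}\label{weights}
If $n>h$ is an integer, then $P \cap nX^*(T) = \{0\}$.
\end{lemma}
\begin{proof}
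Fix a $W$-invariant inner product on the real span of~$\Phi$.
The operator $\mu \mapsto \sum_{\alpha>0} \langle \mu, \alpha^\vee \rangle \alpha$ commutes with~$W$, so it is a scalar on the span of each irreducible component~$\Phi'$.
Taking traces shows that this scalar is $|\Phi'|/\operatorname{rank} \Phi'$, the Coxeter number of~$\Phi'$, which is at most~$h$.

Now let $\mu \in X^*(T)$ satisfy $n\mu \in P$.
Since $\langle \mu, \alpha^\vee \rangle$ is an integer with the same sign as $(\alpha,\mu)$, we have
\[
n(\mu,\mu) \leq \sum_{\alpha>0} |(\alpha,\mu)| \leq \sum_{\alpha>0} \langle \mu, \alpha^\vee \rangle (\alpha,\mu) \leq h(\mu,\mu).
\]
Hence $\mu = 0$.
\end{proof}

\begin{corollary}\label{first page}
The $E_1$-page of~\eqref{Iwahori spectral sequence} is isomorphic to $H^*(C)^{\otimes f}$ as a graded algebra.
\end{corollary}
\begin{proof}
The Lie algebra~$\gbar$ and its weight spaces are defined over~$\bF_p$.
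So the isomorphism $k \otimes_{\bF_p} k \to k^f$, $a \otimes b \mapsto (a^{p^i}b)_{0 \leq i<f}$, identifies $\gbar \otimes_{\bF_p} k$ with a product of~$f$ copies of~$\gbar$, and its cochain algebra with $C^*(\gbar)^{\otimes f}$.
On a tensor product of vectors of weights $\lambda_0, \ldots, \lambda_{f-1} \in P$, the group~$T(k)$ acts through the character $\sum_i p^i\lambda_i$.
This character is trivial on~$T(k)$ if and only if
\[
\sum_i p^i \lambda_i = (p^f-1)\mu \quad \text{for some } \mu \in X^*(T).
\]
In that case, dividing by $\sum_i p^i$ shows that $(p-1)\mu \in P$, by convexity.
Since $p-1>h$, Lemma~\ref{weights} gives $\mu = 0$.
The first nonzero~$\lambda_i$, if there were one, would then lie in $P \cap pX^*(T)$, contradicting the same lemma.
So the $T(k)$-invariant subalgebra of $C^*(\gbar)^{\otimes f}$ is~$C^{\otimes f}$, and the K\"unneth formula applies.
\end{proof}

In view of~\eqref{target}, the following statement is Theorem~\ref{main intro}.

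\begin{thm}\label{main}
The restriction map $H^*(G(\cO),k) \to H^*(I,k)$ is bijective, and the graded $k$-algebra $H^*(I,k)$ is isomorphic to~$\Lambda^{\otimes f}$.
\end{thm}
\begin{proof}
Proposition~\ref{weight zero} below shows that $H^*(C) \cong \Lambda$, so $E_1 \cong \Lambda^{\otimes f}$ by Corollary~\ref{first page}.
Restriction is injective because~$I$ has index prime to~$p$.
Together with Lemma~\ref{lower bound}, this gives
\[
2^{rf} \leq \dim H^*(G(\cO),k) \leq \dim H^*(I,k) \leq \dim E_1 = 2^{rf}.
\]
Hence restriction is bijective, and~\eqref{Iwahori spectral sequence} degenerates, so that $\gr H^*(I,k) \cong \Lambda^{\otimes f}$.
Lift the generators of~$\Lambda^{\otimes f}$ to classes of the same degrees in $H^*(I,k)$.
These degrees and~$p$ are odd, so the lifts anticommute and square to zero.
They define an algebra homomorphism $\Lambda^{\otimes f} \to H^*(I,k)$.
It sends the monomial basis to a lift of a basis of $\gr H^*(I,k)$, and is therefore an isomorphism.
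\end{proof}

It remains to compute~$H^*(C)$.
Identify~$\gbar$ with $\fn \oplus \ft \oplus \fn^-$ as a vector space.
Since $[\fn,\ft] \subset \fn$ in~$\fg$, the subspace~$\ft$ is central in~$\gbar$, and the quotient is $\fq := \fn \ltimes (\fg/\fb)$.
Put $A := C^*(\fq)^T$, a sub-cdga of~$C$.
Extending linear forms on~$\ft$ by zero on $\fn \oplus \fn^-$, we have
\[
C = A \otimes \wedge \ft^\vee
\]
as graded algebras.

Let $(\xi_\alpha)_{\alpha \in \Phi}$ be the basis of~$\fq^\vee$ dual to $(X_\alpha)_{\alpha \in \Phi}$.
For $\alpha>0$ put $z_\alpha := \xi_{-\alpha} \wedge \xi_\alpha \in A^2$.
These elements commute and square to zero, and their product $z := \prod_{\alpha>0} z_\alpha$ is a basis of~$A^{2N}$.
The only brackets of weight vectors in~$\gbar$ with a component in~$\ft$ are the multiples of $[X_\alpha,X_{-\alpha}] = H_\alpha$, so
\begin{equation}\label{curvature}
d\lambda = \sum_{\alpha>0} \lambda(H_\alpha) z_\alpha \qquad \text{for } \lambda \in \ft^\vee.
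\end{equation}
These are cocycles of degree two in~$A$.
Hence $\lambda \mapsto d\lambda$ extends to an algebra homomorphism $\phi : S \to A$, which doubles degrees and takes values in cocycles.
The induced map $\bar\phi : S \to H^*(A)$ is~\eqref{characteristic map}.
The next two lemmas bound its target and its kernel.

\begin{lemma}\label{target bound}
We have $\dim H^*(A) \leq |W|$.
\end{lemma}
\begin{proof}
Let $M := \wedge(\fg/\fb)^\vee$.
The Hochschild--Serre spectral sequence for the abelian ideal $\fg/\fb \subset \fq$ gives $\dim H^*(A) \leq \dim H^*(\fn,M)^T$.
The $B$-module~$M$ has a filtration whose quotients are the characters $\mu_\Psi := \sum_{\alpha \in \Psi} \alpha$, one for each subset $\Psi \subset \Phi^+$.
By~\eqref{Kostant}, $\dim H^*(\fn,M)^T$ is therefore at most the number of pairs $(w,\Psi)$ with $w\rho = \rho-\mu_\Psi$.

For such a pair, $w\rho$ is the half-sum of the set $\Sigma := (\Phi^+ \setminus \Psi) \cup (-\Psi)$.
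So $w^{-1}\Sigma$ contains exactly one of~$\pm\alpha$ for each root~$\alpha$, and has half-sum~$\rho$.
This forces $w^{-1}\Sigma = \Phi^+$, so~$w$ determines~$\Psi$.
\end{proof}

\begin{lemma}\label{kernel bound}
The kernel of~$\bar\phi$ is contained in~$J$.
\end{lemma}
\begin{proof}
As~$p$ is odd, the lattice $\frac12 X_*(T)$ maps to~$\ft$.
For $F \in S$ we may thus define
\[
\tau(F) := \sum_{w \in W} \sgn(w) F(w\rho^\vee) \in k.
\]
We claim that
\begin{equation}\label{top degree}
\tau(F) = 0 \ \text{ if } \deg F<N, \qquad \phi(F) = \tau(F)\,z \ \text{ if } F \in S_N.
\end{equation}
To see this, let $\frac12 X_*(T)$ act on~$S$ by translations.
Weyl's denominator formula~\cite[VI.3.3]{Bourbaki} is the following identity in its integral group ring:
\[
\sum_{w \in W} \sgn(w) e^{w\rho^\vee} = \prod_{\alpha>0} \bigl(e^{\alpha^\vee/2}-e^{-\alpha^\vee/2}\bigr).
\]
The factor indexed by~$\alpha$ sends $F \in S_n$ to $\partial_\alpha F$ plus terms of degree less than $n-1$, where~$\partial_\alpha$ is the derivative in the direction~$H_\alpha$.
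Apply both sides to~$F$ and evaluate at~$0$.
We find that $\tau(F) = 0$ if $\deg F<N$, and that $\tau(F) = (\prod_{\alpha>0} \partial_\alpha)F$ if $F \in S_N$.
For a product $F = \lambda_1 \cdots \lambda_N$ of linear forms, the Leibniz rule then gives
\[
\tau(F) = \sum_{(\alpha_1, \ldots, \alpha_N)} \lambda_1(H_{\alpha_1}) \cdots \lambda_N(H_{\alpha_N}),
\]
where the sum is over all orderings of~$\Phi^+$.
By~\eqref{curvature}, this is also the coefficient of~$z$ in $\phi(F) = d\lambda_1 \cdots d\lambda_N$.
This proves~\eqref{top degree}.

Next we determine the kernel of~$\tau$ on~$S_N$.
If $F_iQ \in S_N$ with~$Q$ homogeneous, then $\tau(F_iQ) = F_i(\rho^\vee)\tau(Q) = 0$, because~$F_i$ is $W$-invariant and $\deg Q<N$.
So~$\tau$ vanishes on~$J_N$.
On the other hand, the product of the positive roots transforms under~$W$ by the sign character, so
\[
\tau\Bigl(\prod_{\alpha>0} \alpha\Bigr) = |W| \prod_{\alpha>0} \height(\alpha).
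\]
This is nonzero in~$k$, because $p>h$.
By~\eqref{duality}, the kernel of~$\tau$ on~$S_N$ is exactly~$J_N$.

Finally, a product of all but one of the~$\xi_\alpha$ has nonzero weight.
So $A^{2N-1} = 0$, and the class $[z] \in H^{2N}(A)$ is nonzero.
Let $F \in S \setminus J$ be homogeneous.
By~\eqref{duality} it has a multiple $FQ \in S_N \setminus J_N$, and then
\[
\bar\phi(F)\,\bar\phi(Q) = \tau(FQ)\,[z] \neq 0.
\]
So $\bar\phi(F) \neq 0$.
Since $\ker \bar\phi$ is a homogeneous ideal, it is contained in~$J$.
\end{proof}

\begin{pp}\label{weight zero}
The graded $k$-algebra $H^*(C)$ is isomorphic to~$\Lambda$.
\end{pp}
\begin{proof}
Lemmas~\ref{target bound} and~\ref{kernel bound} give
\[
|W| = \dim S/J \leq \dim S/\ker\bar\phi \leq \dim H^*(A) \leq |W|.
\]
So~$\bar\phi$ has kernel~$J$, and induces an isomorphism $S/J \cong H^*(A)$.

Regard~$S$ as a cdga with zero differential and with~$\ft^\vee$ in degree two.
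Form the Koszul complex $S \otimes \Lambda$ with $dy_i = F_i$, whose cohomology is~$S/J$.
Since $\bar\phi(F_i) = 0$, we can choose $a_i \in A^{2m_i+1}$ with $da_i = \phi(F_i)$.
Then $y_i \mapsto a_i$ extends~$\phi$ to a map of cdgas $S \otimes \Lambda \to A$, which is a quasi-isomorphism by the previous paragraph.
Form also the Koszul complex $S \otimes \wedge\ft^\vee$ with $d(1 \otimes \lambda) = \lambda \otimes 1$.
Its augmentation to~$k$ is a quasi-isomorphism.

Now apply Lemma~\ref{adjoin} twice, adjoining a basis of~$\ft^\vee$ to the first quasi-isomorphism and the~$y_i$ to the second.
We obtain quasi-isomorphisms of cdgas
\[
C = A \otimes \wedge\ft^\vee \longleftarrow S \otimes \Lambda \otimes \wedge\ft^\vee \longrightarrow \Lambda.
\]
The differential on the right-hand term is zero, because the augmentation kills each~$F_i$.
Hence $H^*(C) \cong \Lambda$.
\end{proof}

\end{document}
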